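\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vU}{\vc{U}}
\newcommand{\vphi}{\boldsymbol{\varphi}}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\tM}{\mathbb{M}}
\newcommand{\tI}{\mathbb{I}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Steady flow of a compressible reactive mixture past an obstacle at arbitrary Mach and Reynolds numbers}
\author{Claude}
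\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the steady flow of a viscous, heat conducting, chemically reacting gas past a bounded Lipschitz obstacle in $\R^3$. The molar masses are arbitrary and there is no cold pressure. The ideal gas law carries a covolume correction, which may be confined to arbitrarily high densities. We prove that a weak solution satisfying the entropy inequality exists for every free stream in chemical equilibrium, whatever its speed. We then show that every such solution approaches a moving free stream in $L^p$ for $2<p\le 6$, that the exponent $2$ is sharp, and that the power of the drag is given by the total entropy production. These are compressible counterparts of theorems of Leray, Babenko and Finn. They hold for subsonic, sonic and supersonic streams.
\end{abstract}

\section{Introduction}

The flow of a gas past a body is the basic boundary value problem of aerodynamics. At high speed the gas is compressed and heated and its molecules dissociate, so a realistic model must combine viscosity, heat conduction, diffusion and chemistry (\cite{VG}). For steady flows of such mixtures the theory of large solutions has been developed in closed containers (\cite{GPZ}, \cite{PP}, \cite{BJPZ}). Here we remove the container and prescribe the state of the oncoming stream, with no restriction on its speed.

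Let $\Ob\subset\R^3$ be the closure of a non-empty bounded open set with Lipschitz boundary, and let $\Omega=\R^3\setminus\Ob$ be connected. We consider in $\Omega$ the system
\begin{equation}\label{sys}
\begin{gathered}
\Div(\vr\vu)=0,\qquad \Div(\vr\vu\otimes\vu)-\Div\tS+\nabla\pi=\vc0,\\
\Div\Big(\big(\vr e+\tfrac12\vr|\vu|^2+\pi\big)\vu+\vc Q-\tS\vu\Big)=0,\\
\Div(\vr_k\vu+\vc F_k)=\omega_k,\qquad k=1,\dots,n.
\end{gathered}
\end{equation}
The unknowns are the partial densities $\vec\vr=(\vr_1,\dots,\vr_n)$, with sum $\vr$, the velocity $\vu$ and the temperature $\vt$. Further, $\pi$ is the pressure, $e$ the specific internal energy, $\tS$ the viscous stress, $\vc Q$ the heat flux, $\vc F_k$ the diffusion fluxes and $\omega_k$ the mass production rates. The case $n=1$ is the Navier--Stokes--Fourier system. On the obstacle we require
\begin{equation}\label{bc}
\vu=\vc0,\qquad \vc F_k\cdot\vc n=0,\qquad \vc Q\cdot\vc n=L(\vt-\vt_0),
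\end{equation}
where $\vc n$ is the outer normal to $\Omega$, $L\ge0$ is a constant, and $\vt_0\in L^\infty(\partial\Omega)$ is bounded below by a positive number. At infinity,
\begin{equation}\label{inf}
(\vec\vr,\vu,\vt)\to(\vec\vr^{\,\infty},\vu_\infty,\vt_\infty),\qquad \vr_k^\infty>0,\quad\vt_\infty>0.
\end{equation}
We choose the unit of temperature so that $\vt_\infty=1$. The index $\infty$ always marks values in the free stream. We write $\vec1=(1,\dots,1)$ and denote by $\Pi$ the orthogonal projection of $\R^n$ onto $\vec1^{\perp}$.

\subsection{Thermodynamic relations}

\noindent{\bf Pressure, energy and entropy.}
Fix a maximal density $\bar\vr>\vr_\infty$, molar masses $m_k>0$, specific heats $c_{vk}>0$ and real constants $e^0_k$, $g^0_k$. The free energy per unit volume is
\[
\vt\Big(\sum_k\frac{\vr_k}{m_k}(\log\vr_k-1)+\Phi(\vr)\Big)+\sum_k\vr_k\big(e_k^0-c_{vk}\vt\log\vt+g_k^0\vt\big).
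\]
We assume that $\Phi\in C^3([0,\bar\vr))$ is convex and that, with $Z(\vr)=\vr\Phi'(\vr)-\Phi(\vr)$,
\begin{equation}\label{Phi}
\Phi(0)=\Phi'(0)=0,\qquad \lim_{\vr\to\bar\vr}\Phi'(\vr)=\infty,\qquad \Phi\le C\big(1+\log(1+Z)\big).
\end{equation}
Then $Z$ is non-negative and non-decreasing, and $Z(\vr)\to\infty$ as $\vr\to\bar\vr$. With $\ell=\log\vt$, the usual relations give
\begin{gather*}
\pi=\vt z,\qquad z=\sum_k\frac{\vr_k}{m_k}+Z(\vr),\qquad \vr e=\sum_k\vr_k(e^0_k+c_{vk}\vt),\\
\frac{g_k}{\vt}=w_k+\frac{e_k^0}{\vt}-c_{vk}\ell+g_k^0,\qquad w_k=\frac{\log\vr_k}{m_k}+\Phi'(\vr),\\
\vr s=\frac1\vt\Big(\vr e+\pi-\sum_k\vr_kg_k\Big)=\sum_k\vr_k\Big(\frac{1-\log\vr_k}{m_k}+c_{vk}(\ell+1)-g^0_k\Big)-\Phi(\vr).
\end{gather*}
Here $g_k$ are the chemical potentials and $s$ is the specific entropy. We also put $c_{pk}=c_{vk}+1/m_k$ and $h_k=e_k^0+c_{pk}\vt$. Adding a common constant to all $e^0_k$, or to all $g^0_k$, does not change the problem. We therefore assume $\sum_ke^0_k=\sum_kg_k^\infty=0$.

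For $n=1$, $m_1=1$ and $\Phi=-\vr\log(1-\vr/\bar\vr)$ we obtain the Noble--Abel law $\pi=\vr\vt/(1-\vr/\bar\vr)$. We may also take $\Phi=0$ on an arbitrarily long interval. In that range of densities the mixture is exactly ideal.

\medskip
\noindent{\bf Entropy variables.}
We set
\[
\vec y=\Pi\Big(\frac1{m_k}\log\frac{\vr_k\vt}{\vr_k^\infty}\Big)_{k=1}^n,\qquad q_k=\frac{g_k}{\vt}-g_k^\infty,\qquad a=\frac1n\sum_kq_k .
\]
If $\bar c_p$ is the arithmetic mean of the $c_{pk}$, then
\begin{equation}\label{wq}
w_k=w_k^\infty+a+y_k+\Big(\bar c_p-\frac1{m_k}\Big)\ell,\qquad
\Pi\vec q=\vec y+\Pi\Big(\vec e^{\,0}\Big(\frac1\vt-1\Big)-\vec c_p\,\ell\Big).
\end{equation}
The partial densities can be recovered from $(\vr,\vec y,\vt)$ by
\begin{equation}\label{Rk}
\vr_k=\vr_k^\infty\vt^{-1}e^{m_k(y_k+\beta)},\qquad\text{where $\beta$ is determined by }\sum_k\vr_k=\vr .
\end{equation}
These functions extend continuously by $0$ to $\vr=0$.

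\begin{lem}\label{thermo}
{\rm(a)} The map $\vec\vr\mapsto\vec w$ is a $C^2$ diffeomorphism of $\{\vr_k>0,\ \vr<\bar\vr\}$ onto $\R^n$. The matrix $\partial\vec\vr/\partial\vec w$ is symmetric, positive definite and bounded, and $\partial z/\partial w_k=\vr_k$. In particular, $\vec\vr$ and $z$ are Lipschitz functions of $(a,\vec y,\ell)$, and $\partial\vr/\partial a>0$.

{\rm(b)} For fixed $(\vec y,\vt)$, each $\vr_k$ and also $z-\vr/m_*$ are non-decreasing in $\vr$, where $m_*=\max_km_k$.

{\rm(c)} We have
\begin{equation}\label{rhobd}
|\vec\vr-\vec\vr^{\,\infty}|\le C\big(\min\{1,|\pi-\pi_\infty|\}+|\vec y|+|\ell|\big),\qquad |\vr s|\le C\big(1+|\ell|+\log(1+\pi)\big).
\end{equation}
\end{lem}

\begin{proof}
Given $\vec w$, the equation $\vr=\sum_k\exp(m_k(w_k-\Phi'(\vr)))$ has exactly one solution in $(0,\bar\vr)$. The matrix $\partial\vec w/\partial\vec\vr$ equals ${\rm diag}(1/(m_k\vr_k))+\Phi''\,\vec1\otimes\vec1\ge\tI/(m_*\bar\vr)$, and $dz=\sum_k\vr_k\,dw_k$. This proves (a). Part (b) follows from \eqref{Rk}.

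For (c), compare the state $(a,\vec y,\ell)$ with the state $(0,\vec y,\ell)$, which we mark by a prime. By (b), $\sum_k|\vr_k-\vr_k'|=|\vr-\vr'|\le m_*|z-z'|$. By (a), $|\vec\vr\,'-\vec\vr^{\,\infty}|+|z'-z_\infty|\le C(|\vec y|+|\ell|)$. Since $z=\pi e^{-\ell}$ and $\vec\vr$ is bounded, the first inequality follows, at $\vr=0$ by continuity. The second one follows from \eqref{Phi} and $Z\le\pi e^{-\ell}$.
\end{proof}

\subsection{Transport fluxes and production rates}

\noindent{\bf Viscous stress and heat flux.} We take
\[
\tS=\mu(\vt)\,\mathbb D\vu+\nu(\vt)\Div\vu\,\tI,\quad \mathbb D\vu=\nabla\vu+(\nabla\vu)^t-\tfrac23\Div\vu\,\tI,\quad
\vc Q=-\kappa(\vt)\nabla\vt+\sum_kh_k\vc F_k .
\]
The coefficients are continuous on $(0,\infty)$ and satisfy, for some $m>2$ and $\underline\mu,c>0$,
\begin{equation}\label{growth}
\underline\mu(1+\vt)\le\mu\le C(1+\vt),\quad 0\le\nu\le C(1+\vt),\quad c(1+\vt^m)\le\kappa\le C(1+\vt^m).
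\end{equation}

\noindent{\bf Diffusion flux.} Diffusion is driven by the gradients of the partial pressures:
\begin{equation}\label{mob}
\vc F_k=-\sum_lM_{kl}\nabla y_l,\qquad \tM\vec1=\vec0,\qquad c|\Pi\vec\xi|^2\le\tM\vec\xi\cdot\vec\xi\le C(1+\vt^m)|\vec\xi|^2 .
\end{equation}
The matrix $\tM=(M_{kl})$ is symmetric and continuous in $(\vec\vr,\vt)$ for $\vr_k\ge0$, $\vr\le\bar\vr$, $\vt>0$.

\medskip
\noindent{\bf Production rates.} The function $\vec\omega(\vec\vr,\vt)$ is bounded and continuous on the same set, and
\begin{equation}\label{react}
\vec\omega\cdot\vec1=0,\qquad \vec\omega\cdot\vec g\le0,\qquad \vec\omega\cdot\vec g^{\,\infty}=0 .
\end{equation}
The last condition says that the free stream is in chemical equilibrium. For the study of the far field we need slightly more.
\begin{itemize}
\item[(H)] The functions $\mu,\nu,\kappa,\tM$ are Lipschitz near the free stream state. The values of $\vec\omega$ lie in a subspace $\cR\subset\R^n$ orthogonal to $\vec1$ and $\vec g^{\,\infty}$. Near the free stream state, $\vec\omega=-\mathbb A\,\Pi_\cR\vec q$, where $\Pi_\cR$ is the orthogonal projection onto $\cR$ and $\mathbb A(\vec\vr,\vt)$ is a Lipschitz family of symmetric positive definite operators on $\cR$.
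\end{itemize}
The model case is the law of mass action $\vec\omega=\sum_rk_r\vec\nu_r(1-\exp(\vec\nu_r\cdot\vec g/\vt))$. Here the reaction vectors $\vec\nu_r$ are orthogonal to $\vec1$ and $\vec g^{\,\infty}$, and the smooth positive forward rates $k_r$ are such that $\vec\omega$ is bounded and continuous. The choice $\vec\omega=\vec0$ is also allowed.

\subsection{Entropy production rate}

Lemma \ref{thermo} and \eqref{wq} give the two identities
\begin{gather}
\sum_k\vr_k\nabla q_k-\vr e\,\nabla\frac1\vt=\nabla z,\label{GD}\\
\vc Q\cdot\nabla\frac1\vt-\sum_k\vc F_k\cdot\nabla(\Pi\vec q)_k=\kappa|\nabla\ell|^2+\tM\nabla\vec y:\nabla\vec y .\label{diss}
\end{gather}
Hence smooth solutions satisfy $\Div(\vr s\vu+\vc j)=\sigma$, where
\begin{gather*}
\vc j=\frac1\vt\Big(\vc Q-\sum_kg_k\vc F_k\Big)=-\kappa\nabla\ell+\sum_k(h_k^\infty-g_k^\infty+c_{pk}\ell-y_k)\vc F_k,\\
\sigma=\frac{\tS:\nabla\vu}{\vt}+\kappa|\nabla\ell|^2+\tM\nabla\vec y:\nabla\vec y-\vec\omega\cdot\Pi\vec q .
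\end{gather*}
All four terms of $\sigma$ are non-negative. Written in the variables $(\vr,\vu,\vt,\vec y)$, the quantities $\vc j$ and $\sigma$ also make sense where $\vr=0$.

\section{Weak solutions. Main results}

We omit $dx$ and $dS$ in integrals. By $C_c^\infty(\Ov\Omega)$ we mean restrictions of functions from $C_c^\infty(\R^3)$.

\begin{df}\label{def}
The functions $(\vr,\vu,\vt,\vec y)$, with $\vr_k$ given by \eqref{Rk}, form a weak solution to \eqref{sys}--\eqref{inf} provided
\begin{itemize}
\item $0\le\vr<\bar\vr$, $\vt>0$ and $\vec y\in\vec1^\perp$ a.e., and $\vu=\vc0$ on $\partial\Omega$;
\item $\vu-\vu_\infty$, $\ell$, $\vt^{m/2}-1$ and $\vec y$ belong to $L^6(\Omega)$ and have gradients in $L^2(\Omega)$;
\item $\pi-\pi_\infty\in L^6(\Omega)+L^{3/2}(\Omega)$, $\sigma\in L^1(\Omega)$ and $L/\vt\in L^1(\partial\Omega)$;
\end{itemize}
and, for all $\psi\in C_c^\infty(\Ov\Omega)$ and $\vphi\in C_c^\infty(\Omega;\R^3)$,
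\begin{gather}
\int_\Omega\vr\vu\cdot\nabla\psi=0,\qquad -\int_\Omega(\vr_k\vu+\vc F_k)\cdot\nabla\psi=\int_\Omega\omega_k\psi,\label{wmass}\\
\int_\Omega(\vr\vu\otimes\vu+\pi\tI-\tS):\nabla\vphi=0,\label{wmom}\\
\int_\Omega\Big(\big(\vr e+\tfrac12\vr|\vu|^2+\pi\big)\vu+\vc Q-\tS\vu\Big)\cdot\nabla\psi=\int_{\partial\Omega}L(\vt-\vt_0)\psi,\label{wen}\\
\int_\Omega\sigma\psi\le-\int_\Omega(\vr s\vu+\vc j)\cdot\nabla\psi+\int_{\partial\Omega}L\Big(1-\frac{\vt_0}\vt\Big)\psi\qquad\text{if }\psi\ge0.\label{went}
\end{gather}
\end{df}

Thus we require both the total energy balance and the entropy inequality. By \eqref{rhobd}, $\vec\vr-\vec\vr^{\,\infty}\in L^6(\Omega)$. Since $m>2$, we have $|\vt-1|\le|\vt^{m/2}-1|\in L^6(\Omega)$, so that $\tS\in L^2(\Omega)+L^{3/2}(\Omega)$. Moreover,
\begin{equation}\label{flux}
|\vc Q|+|\vc F_k|+|\vc j|\le C(1+\vt+|\ell|+|\vec y|)(1+\vt^{m/2})\,\sigma^{1/2}.
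\end{equation}
On a set of finite measure the factor in front of $\sigma^{1/2}$ is in $L^3$, while $\vu,\vr s\in L^6$ and $\pi,\tS\in L^{3/2}$. Hence \emph{all fluxes in \eqref{wmass}--\eqref{went} are integrable over every subset of $\Omega$ of finite measure}.

The right-hand side of \eqref{went} defines a non-negative Radon measure $\sigma^*\ge\sigma\,dx$ on $\Ov\Omega$, the total entropy production. The force acting on the obstacle is
\[
\vc D=\int_\Omega(\vr\vu\otimes\vu+\pi\tI-\tS)\nabla\psi,\qquad \psi\in C_c^\infty(\R^3),\quad\psi=1\text{ near }\Ob .
\]
By \eqref{wmom} it does not depend on $\psi$. Our results are the following.

\begin{thm}\label{t1}
Assume \eqref{Phi}, \eqref{growth} with $m>2$, \eqref{mob} and \eqref{react}. Then problem \eqref{sys}--\eqref{inf} has a weak solution for every $\vu_\infty\in\R^3$.
\end{thm}

\begin{thm}\label{t2}
Assume in addition {\rm(H)} and $\vu_\infty\ne\vc0$. Then every weak solution has the following properties.

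{\rm(i)} The functions $\vec\vr-\vec\vr^{\,\infty}$, $\vu-\vu_\infty$ and $\vt-1$ belong to $L^p(\Omega)$ for all $p\in(2,6]$.

{\rm(ii)} The measure $\sigma^*$ is finite and
\begin{equation}\label{osw}
\vc D\cdot\vu_\infty=\sigma^*(\Ov\Omega)+\int_{\partial\Omega}L(\vt-\vt_0)\Big(1-\frac1\vt\Big).
\end{equation}
In particular, if $L=0$ or $\vt_0=1$, then $\vc D\cdot\vu_\infty\ge\underline\mu\|\nabla\vu\|_2^2>0$.

{\rm(iii)} If $\vc D\ne\vc0$, then $\vu-\vu_\infty\notin L^2(\Omega)$.
\end{thm}

For incompressible fluids, existence at all Reynolds numbers is due to Leray \cite{Le}, the analogue of (i) to Babenko \cite{Ba}, and that of (iii) to Finn \cite{Fi}; see \cite[Chapter X]{Ga}. Formula \eqref{osw} is Oswatitsch's relation \cite{Os} between drag and entropy. Compressible steady flows past an obstacle were constructed for small $\vu_\infty$ by Padula \cite{Pa} and by Novotn\'y and Padula \cite{NP}, who also described their decay. For large barotropic flows in unbounded domains see \cite{Li} and \cite{NS}. We know of no published large-data result for a heat conducting gas flowing past an obstacle, even for $n=1$, and of no version of Theorem \ref{t2} for large compressible flows.

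The closest existence results concern pressure laws with a maximal density. Feireisl and Novotn\'y \cite{FN} treated steady barotropic flows with inflow and outflow in bounded domains. From them we take the idea of combining a bounded density with the Leray--Hopf extension. Heat conducting fluids in bounded domains with impermeable walls were studied in \cite{CFJP} and recently by Guo and Pokorn\'y \cite{GP}. The evolutionary barotropic problem in an exterior domain was solved in \cite{NNR}.

For steady mixtures, \cite{GPZ} and \cite{PP} assume a bounded domain, a cold pressure $\vr^\gamma$ and equal molar masses. Different molar masses were admitted in \cite{BJPZ}, again in a bounded domain and with a cold pressure. We follow \cite{DDGG} and \cite{BJPZ} in the use of entropy variables and of a non-degenerate mobility matrix. Unlike \cite{PP}, we do not cover diffusion matrices that degenerate when a species disappears. The maximal density is essential in Lemma \ref{apriori}. We do not obtain existence for the uncorrected ideal gas law or for $\pi=\vr^\gamma+\vr\vt$.

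Three difficulties are specific to the exterior problem. No total mass is prescribed, so the pressure at infinity must be kept through the limit passage; we achieve this by coupling a weak damping to the size of the truncated domain. Oscillations of the density could enter from upstream infinity; we exclude them by an iteration over expanding balls. Finally, in a supersonic stream the linearized system is singular on a cone of frequencies; we show that its symbol nevertheless satisfies the same weak $L^2$ bound as the Oseen symbol.

\section{Approximation}

Fix $R_0$ with $\Ob\subset B_{R_0/2}$. For $0<\ep<\min\{1,1/(2R_0)\}$ let $\Omega_\ep=\Omega\cap B_{1/\ep}$. Denote by $W^{1,p}_\Gamma$ the functions in $W^{1,p}(\Omega_\ep)$ that vanish on the outer sphere. The inequality $\|f\|_6\le C\|\nabla f\|_2$ holds in $W^{1,2}_\Gamma$ with $C$ independent of $\ep$. In this section, volume integrals are over $\Omega_\ep$.

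\subsection{Extension of the free stream velocity}

\begin{lem}[Leray--Hopf]\label{hopf}
For every $\delta>0$ there is a smooth solenoidal field $\vc b$, equal to $\vc0$ near $\Ob$ and to $\vu_\infty$ outside $B_{R_0}$, such that $\int|\nabla\vc b|\,|\vv|^2\le\delta\|\nabla\vv\|_2^2$ for all $\ep$ and all $\vv\in W^{1,2}_0(\Omega_\ep)$.
\end{lem}

\begin{proof}
Let $d$ be the regularized distance to $\Ob$ (\cite[Chapter VI]{St}). It is comparable to the distance, and $|\nabla d|+d|\nabla^2d|\le C$. Take a smooth function $\zeta$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For small $\lambda>0$ put $\vc b={\rm curl}\big(\frac12\zeta(\lambda\log d)\,\vu_\infty\times x\big)$. Then $\nabla\vc b$ vanishes for $d>e^{-1/\lambda}$, and $|\nabla\vc b|\le C\lambda d^{-2}$. Hardy's inequality, applied to $\vv$ times a fixed cut-off function, and Sobolev's inequality give the claim with $\delta=C\lambda$.
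\end{proof}

We fix $\vc b$ corresponding to $\delta=\underline\mu/(8\bar\vr)$.

\subsection{The approximate problem}

We look for
\[
(a,\vv,\vec y,\ell)\in\mathcal X=W^{1,4/3}_\Gamma\times W^{1,2}_0(\Omega_\ep;\R^3)\times W^{1,2}_\Gamma(\Omega_\ep;\vec1^\perp)\times W^{1,4}_\Gamma .
\]
These functions determine $\vt=e^\ell$, which is continuous and positive on $\Ov{\Omega_\ep}$, and, by Lemma \ref{thermo}, all other state variables. In particular $0<\vr<\bar\vr$ and $\pi\in L^{12/5}$. For a homotopy parameter $t\in[0,1]$ we put
\[
\vu=\vv+t\vc b,\qquad \vc G=-\ep|\nabla a|^{-2/3}\nabla a,\qquad \vc J=t\vr\vu+\vc G,\qquad \vc Q^\ep=-\ep\vt|\nabla\ell|^2\nabla\ell .
\]
The exponent in $\vc G$ is chosen so that $\vc J\in L^4$. We require
\begin{gather}
\int\big(\ep a\psi-\vc J\cdot\nabla\psi\big)=0,\label{A1}\\
\int\big((\vc J\cdot\nabla\vu-\tfrac\ep2a\vv)\cdot\vphi+\tS:\nabla\vphi-t\pi\Div\vphi\big)=0,\label{A2}\\
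-\sum_k\int(t\vr_k\vu+\vc F_k)\cdot\nabla\psi_k=t\int\vec\omega\cdot\vec\psi,\label{A3}\\
-\int(t\vr e\vu+\vc Q+\vc Q^\ep)\cdot\nabla\psi+t\int_{\partial\Omega}L(\vt-\vt_0)\psi=\int(\tS:\nabla\vu-t\pi\Div\vu)\psi .\label{A4}
\end{gather}
The test functions run through the four respective factors of $\mathcal X$. Set
\[
\Theta=|\nabla a|^{4/3}+a^2+|\nabla\ell|^4,\qquad \cD=\int(\sigma_t+\ep\Theta),
\]
where $\sigma_t$ is $\sigma$ with $\vec\omega$ replaced by $t\vec\omega$.

\begin{lem}\label{apriori}
There is $C$, independent of $\ep$ and $t$, such that every solution satisfies
\[
\cD+\|\nabla\vv\|_2^2+t\int_{\partial\Omega}L\Big(\vt+\frac{\vt_0}\vt\Big)\le C .
\]
\end{lem}

\begin{proof}
Test \eqref{A1} by $a$, \eqref{A3} by $\Pi\vec q$ and \eqref{A4} by $1-1/\vt$, and add. By \eqref{GD}, the convective terms sum to
\[
-t\int\vu\cdot\nabla z=t\int(z-z_\infty)\Div\vu=t\int z\Div\vu .
\]
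Here we used that $(z-z_\infty)\vu$ vanishes on $\partial\Omega_\ep$ and that $\Div\vu=\Div\vv$. The same term appears on the right-hand side of \eqref{A4}. With \eqref{diss} we obtain
\[
\cD+t\int_{\partial\Omega}L\Big(\vt+\frac{\vt_0}\vt-1-\vt_0\Big)=\int(\tS:\nabla\vu-t\pi\Div\vu).
\]
Equation \eqref{A1} tested by $|\vv|^2/2$ gives $\int(\vc J\cdot\nabla\vv-\frac\ep2a\vv)\cdot\vv=0$. Hence \eqref{A2} tested by $\vv$ shows that the right-hand side above equals
\begin{equation}\label{rhs}
t\int\tS:\nabla\vc b-t\int(\vc J\cdot\nabla\vc b)\cdot\vv .
\end{equation}

We have $\tS:\nabla\vu\ge\frac\mu2|\mathbb D\vu|^2$ and $\|\nabla\vv\|_2^2\le\frac12\|\mathbb D\vv\|_2^2$. Therefore $\|\nabla\vv\|_2^2\le2\cD/\underline\mu+C$. By the choice of $\vc b$,
\[
\int\vr|\vu||\nabla\vc b||\vv|\le\frac{\underline\mu}8\|\nabla\vv\|_2^2+C\|\nabla\vv\|_2\le\frac14\cD+C(1+\cD^{1/2}).
\]
Next, $\|\vc G\|_4\le\ep^{3/4}\cD^{1/4}$, so $\int|\vc G||\nabla\vc b||\vv|\le C(1+\cD^{3/4})$. Finally, $\|\vt^{m/2}-1\|_6\le C\cD^{1/2}$ gives
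\[
\int|\tS||\nabla\vc b|\le C\|1+\vt\|_{L^2(\Omega\cap B_{R_0})}\|\nabla\vu\|_2\le C(1+\cD^{1/m+1/2}).
\]
Since $m>2$, the expression \eqref{rhs} is at most $\frac12\cD+C$.
\end{proof}

\subsection{Existence of approximate solutions}

\begin{lem}\label{ex}
Problem \eqref{A1}--\eqref{A4} with $t=1$ has a solution.
\end{lem}

\begin{proof}
Take $t\in[0,1]$ and an element of $\mathcal X$, and mark by a tilde all quantities computed from them. We define $(a,\vv,\vec y,\ell)$ by solving successively
\begin{align*}
\int(\ep a\psi-\vc G\cdot\nabla\psi)&=t\int\tilde\vr\tilde\vu\cdot\nabla\psi,\\
\int\tS(\tilde\vt,\nabla\vu):\nabla\vphi&=\int\big(t\tilde\pi\Div\vphi-(\vc J\cdot\nabla\tilde\vu-\tfrac\ep2a\tilde\vv)\cdot\vphi\big),\\
\int\tilde\tM\nabla\vec y:\nabla\vec\psi&=t\int\sum_k(\tilde\vr_k\tilde\vu\cdot\nabla\psi_k+\tilde\omega_k\psi_k),\\
\int\tilde\vt(\tilde\kappa+\ep|\nabla\ell|^2)\nabla\ell\cdot\nabla\psi&=\int\Big(t\tilde\vr\tilde e\tilde\vu+\sum_k\tilde h_k\vc F_k\Big)\cdot\nabla\psi-t\int_{\partial\Omega}L(\tilde\vt-\vt_0)\psi\\
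&\quad+\int\big(\tS(\tilde\vt,\nabla\vu):\nabla\vu-t\tilde\pi\Div\vu\big)\psi .
\end{align*}
Here $\vc G=-\ep|\nabla a|^{-2/3}\nabla a$, $\vc J=t\tilde\vr\tilde\vu+\vc G$, $\vu=\vv+t\vc b$ and $\vc F_k=-\sum_l\tilde M_{kl}\nabla y_l$. Each problem is the Euler--Lagrange equation of a strictly convex coercive functional. By monotonicity, its solution converges strongly if the right-hand sides converge in the dual norm and the coefficients converge in measure while staying in fixed bounds.

Let the parameters $t$ converge and the given elements converge weakly in $\mathcal X$. Then $\tilde\ell$ converges uniformly, $\tilde a$, $\tilde y_k$ and $\tilde\pi$ converge in $L^2$, and $\tilde\vv$ converges in $L^5$. Thus $\tilde\vr_k\tilde\vu$ converges in $L^4$, and so $a$ converges in $W^{1,4/3}$ and $\vc J$ in $L^4$. It follows that $\vc J\cdot\nabla\tilde\vu-\frac\ep2a\tilde\vv$ converges weakly in $L^{4/3}$, hence strongly in $W^{-1,2}$. Therefore $\vv$ and $\vec y$ converge in $W^{1,2}$. Since $W^{1,4}\subset L^\infty$, also $\ell$ converges in $W^{1,4}$.

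The solution map $[0,1]\times\mathcal X\to\mathcal X$ is thus continuous and compact, and it vanishes for $t=0$. Its fixed points solve \eqref{A1}--\eqref{A4}, so they are bounded by Lemma \ref{apriori}. The Leray--Schauder theorem \cite[Theorem 11.6]{GT} yields a fixed point for $t=1$.
\end{proof}

\subsection{Approximate energy and entropy balances}

Let $t=1$, and let $\psi\in C_c^\infty(\Ov\Omega)$ be supported in $B_{1/\ep}$. Equations \eqref{A1} and \eqref{A3} give
\begin{equation}\label{Aspec}
-\int\Big(\vr_k\vu+\vc F_k+\frac1n\vc G\Big)\cdot\nabla\psi+\frac\ep n\int a\psi=\int\omega_k\psi .
\end{equation}
Test \eqref{A4} by $\psi$, \eqref{A2} by $\psi\vu$ and \eqref{A1} by $\psi|\vu|^2/2$. The sum is
\begin{equation}\label{Aen}
\int\Big((\vr e+\pi)\vu+\tfrac12|\vu|^2\vc J+\vc Q+\vc Q^\ep-\tS\vu\Big)\cdot\nabla\psi=\int_{\partial\Omega}L(\vt-\vt_0)\psi+\frac\ep2\int a\,\vu\cdot\vc b\,\psi .
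\end{equation}
Finally, test \eqref{A4} by $\psi/\vt$, \eqref{A3} by $-\psi\Pi\vec g/\vt$ and \eqref{A1} by $-\psi a$. Recall that $\vec g/\vt=\Pi\vec g/\vt+a\vec1$. Using \eqref{GD}, \eqref{diss} and $\int\psi\Div(z\vu)=-\int z\vu\cdot\nabla\psi$, we obtain
\begin{equation}\label{Aent}
\int(\sigma+\ep\Theta)\psi=-\int\Big(\vr s\vu+\vc j+\frac{\vc Q^\ep}\vt-a\vc G\Big)\cdot\nabla\psi+\int_{\partial\Omega}L\Big(1-\frac{\vt_0}\vt\Big)\psi .
\end{equation}

\section{Limit passage $\ep\to0$}

The solutions from Lemma \ref{ex} now carry the index $\ep$, and we extend them by the free stream outside $B_{1/\ep}$. The subscript ``loc'' refers to bounded subsets of $\Omega$. We pass to subsequences without comment.

\subsection{Estimates independent of $\ep$}

By Lemma \ref{apriori}, the functions $\vu_\ep-\vu_\infty$, $\ell_\ep$, $\vt_\ep^{m/2}-1$ and $\vec y_\ep$ are bounded in $L^6(\Omega)$, and their gradients are bounded in $L^2(\Omega)$. Moreover,
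\begin{equation}\label{small}
\|\sigma_\ep\|_1+\ep^{-3/4}\|\vc G_\ep\|_4+\ep^{1/2}\|a_\ep\|_2+\ep^{1/4}\|\nabla\ell_\ep\|_4\le C .
\end{equation}
The next lemma preserves the pressure at infinity.

\begin{lem}\label{press}
There are constants $c_\ep\to\pi_\infty$ such that $\pi_\ep-c_\ep$ is bounded in $L^6(\Omega_\ep)+L^{3/2}(\Omega_\ep)$ uniformly in $\ep$.
\end{lem}

\begin{proof}
Write $[f]=\|f\|_{6/5}+\|f\|_3$. Let $f\in L^3(\Omega_\ep)$ have zero mean, and extend it by zero to $\Ob$. We use the Bogovskii operator \cite[Section III.3]{Ga}, whose $L^p$ bounds on balls do not depend on the radius. It gives $\vphi_1\in W^{1,3}_0(B_{1/\ep})$ with $\Div\vphi_1=f$ and $[\nabla\vphi_1]\le C[f]$. Also $\|\vphi_1\|_3\le C\|\nabla\vphi_1\|_{3/2}\le C[f]$.

Take $\chi\in C_c^\infty(B_{R_0})$ equal to $1$ near $\Ob$. Since $f=0$ in $\Ob$, the function $\Div(\chi\vphi_1)$ has zero mean in the fixed Lipschitz domain $\Omega\cap B_{R_0}$. Let $\vphi_2$ be its image under the Bogovskii operator of that domain. Then $\vphi=(1-\chi)\vphi_1+\vphi_2$ belongs to $W^{1,3}_0(\Omega_\ep)$, $\Div\vphi=f$ and $[\nabla\vphi]\le C[f]$. By Sobolev's inequality, $\|\vphi\|_2+\|\vphi\|_4\le C[f]$.

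The stress $\tS_\ep$ is bounded in $L^2+L^{3/2}$. The field
\[
\vc J_\ep\cdot\nabla\vu_\ep-\tfrac\ep2a_\ep\vv_\ep=\vr_\ep\vu_\infty\cdot\nabla\vu_\ep+\big(\vr_\ep(\vu_\ep-\vu_\infty)\cdot\nabla\vu_\ep-\tfrac\ep2a_\ep\vv_\ep\big)+\vc G_\ep\cdot\nabla\vu_\ep
\]
is bounded in $L^2+L^{3/2}+L^{4/3}$. Hence \eqref{A2} gives $|\int_{\Omega_\ep}\pi_\ep f|\le C[f]$. By the Hahn--Banach theorem, the asserted bound holds for some constants $c_\ep$.

Fix $\delta\in(0,1)$. The set where one of $|\pi_\ep-c_\ep|$, $|\ell_\ep|$, $|\vec y_\ep|$ exceeds $\delta$ has measure at most $C(\delta)$. The set where $|a_\ep|>\delta$ has measure at most $C\delta^{-2}\ep^{-1}$. Since $|\Omega_\ep|\ge c\,\ep^{-3}$, for small $\ep$ these sets do not cover $\Omega_\ep$. At any remaining point $|\pi_\ep-\pi_\infty|\le C\delta$, and therefore $|c_\ep-\pi_\infty|\le C\delta$.
\end{proof}

Consequently $\vu_\ep$, $\ell_\ep$ and $\vec y_\ep$ converge to limits $\vu$, $\ell$ and $\vec y$ weakly in $W^{1,2}_{\rm loc}$, strongly in $L^p_{\rm loc}$ for $p<6$, and a.e. Further, $\vt_\ep\to\vt=e^\ell$ in $L^6_{\rm loc}$, in $L^2(\partial\Omega)$ and a.e.\ on $\partial\Omega$. We also have
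\[
\vr_\ep\rightharpoonup^*\vr\ \text{ in }L^\infty(\Omega),\qquad \pi_\ep\rightharpoonup\Ov\pi\ \text{ in }L^{3/2}_{\rm loc},\qquad \Ov\pi-\pi_\infty\in L^6(\Omega)+L^{3/2}(\Omega).
\]
By \eqref{rhobd} and Lemma \ref{press}, $|\vr_\ep-\vr_\infty|\le f_\ep+C|c_\ep-\pi_\infty|$ with $f_\ep$ bounded in $L^6(\Omega)$. Hence
\begin{equation}\label{rho6}
\vr-\vr_\infty\in L^6(\Omega).
\end{equation}
The limit in \eqref{A1} is the continuity equation in \eqref{wmass}.

\subsection{Strong convergence of the density}

Bars denote weak limits. Let $V$ be the weak limit of $(\vr_\ep-\vr)^2$, and let $Y$ be that of $\pi_\ep(\vr_\ep-\vr)$. We show that $V=0$. The first three steps adapt the method of Lions \cite{Li} and Feireisl \cite{Fe}.

\medskip
\noindent{\bf Step 1. Effective viscous flux.}
Let $\psi,\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on the support of $\psi$. The fields $\vphi_\ep=\nabla\Delta^{-1}(\chi(\vr_\ep-\vr))$ are bounded in $W^{1,p}_{\rm loc}$ for all $p<\infty$ and tend to zero locally uniformly. Testing \eqref{A2} by $\psi\vphi_\ep$ therefore gives
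\[
\int_\Omega\psi\big(\pi_\ep(\vr_\ep-\vr)-\tS_\ep:\nabla\vphi_\ep\big)\to0 .
\]
The matrix $\nabla\vphi_\ep$ is symmetric. Thus, on the support of $\psi$,
\[
\tS_\ep:\nabla\vphi_\ep=\big(\tfrac43\mu+\nu\big)(\vt_\ep)(\vr_\ep-\vr)\Div\vu_\ep+2\mu(\vt_\ep)\,r_\ep,
\]
where $r_\ep=\sum_{i,j}\partial_ju_{\ep,i}\,\partial_i\varphi_{\ep,j}-\Div\vu_\ep\Div\vphi_\ep$. For $A\in C_c^\infty(\Omega)$, two integrations by parts give
\[
\int_\Omega Ar_\ep=\sum_j\int_\Omega\Big(\partial_jA\Div\vu_\ep-\sum_i\partial_iA\,\partial_ju_{\ep,i}\Big)\varphi_{\ep,j}\to0 .
\]
Hence $r_\ep\rightharpoonup0$ in $L^{4/3}_{\rm loc}$. Since $\mu(\vt_\ep)$ and $\nu(\vt_\ep)$ converge in $L^4_{\rm loc}$, we obtain
\begin{equation}\label{evf}
Y=\big(\tfrac43\mu(\vt)+\nu(\vt)\big)\big(\Ov{\vr\Div\vu}-\vr\Div\vu\big).
\end{equation}

\noindent{\bf Step 2. Monotonicity of the pressure.}
Let $\vr^\delta=\min\{\vr,\bar\vr-\delta\}$, and let $\pi^\delta_\ep\ge0$ be the pressure of the state $(\vr^\delta,\vec y_\ep,\vt_\ep)$. For fixed $\delta$ it converges strongly in $L^2_{\rm loc}$. By Lemma \ref{thermo}(b),
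\[
(\pi_\ep-\pi_\ep^\delta)(\vr_\ep-\vr^\delta)\ge\vt_\ep(\vr_\ep-\vr^\delta)^2/m_* .
\]
Since $0\le\vr-\vr^\delta\le\delta$, the weak limits satisfy $Y+\delta\Ov\pi\ge\vt V/m_*$. We let $\delta\to0$ and use \eqref{evf} and \eqref{growth} to get
\begin{equation}\label{mono}
\Ov{\vr\Div\vu}-\vr\Div\vu\ge c\,\frac{\vt}{1+\vt}\,V .
\end{equation}

\noindent{\bf Step 3. Renormalization.}
Let $0\le\psi\in C_c^\infty(\Ov\Omega)$ and $B(\vr)=(\vr+\delta)\log(\vr+\delta)$. By Lemma \ref{thermo}(a), $\psi B'(\vr_\ep)$ is admissible in \eqref{A1}, and
\[
-\vc G_\ep\cdot\nabla\vr_\ep\ge-C|\vc G_\ep|(|\nabla\vec y_\ep|+|\nabla\ell_\ep|).
\]
The right-hand side tends to zero in $L^{4/3}$ by \eqref{small}. As $B''>0$, we find
\[
\limsup_{\ep\to0}\int_\Omega\Big(\psi\big(\vr_\ep B'(\vr_\ep)-B(\vr_\ep)\big)\Div\vu_\ep-B(\vr_\ep)\vu_\ep\cdot\nabla\psi\Big)\le0 .
\]
As $\delta\to0$, we have $B\to\vr\log\vr$ and $\vr B'-B\to\vr$ uniformly on $[0,\bar\vr]$. Hence
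\[
\int_\Omega\psi\,\Ov{\vr\Div\vu}\le\int_\Omega\Ov{\vr\log\vr}\,\vu\cdot\nabla\psi .
\]
Extended by zero to $\Ob$, the limit functions satisfy $\vr\in L^\infty$, $\vu\in W^{1,2}_{\rm loc}$ and $\Div(\vr\vu)=0$ in $\R^3$. By \cite{DL} this equation may be renormalized, so $\int_\Omega\psi\vr\Div\vu=\int_\Omega\vr\log\vr\,\vu\cdot\nabla\psi$. Together with \eqref{mono} this yields
\begin{equation}\label{defect}
c\int_\Omega\frac{\vt V}{1+\vt}\,\psi\le\int_\Omega\big(\Ov{\vr\log\vr}-\vr\log\vr\big)\vu\cdot\nabla\psi .
\end{equation}

\noindent{\bf Step 4. No oscillations arrive from infinity.}
The bracket in \eqref{defect} is non-negative and bounded. Where $\vr>0$ it is at most $V/\vr$, because
\[
r\log r-\vr\log\vr-(1+\log\vr)(r-\vr)\le(r-\vr)^2/\vr\qquad(r\ge0).
\]
By \eqref{rho6} and the $L^6$ bounds, the inequalities $\vr\ge\vr_\infty/2$, $\vt\ge1/2$ and $|\vu-\vu_\infty|\le1$ hold outside a set of finite measure. The velocity is integrable over this set. Put $I(R)=\int_{\Omega\cap B_R}\vt V/(1+\vt)$. Take in \eqref{defect} a function $\psi$ equal to $1$ on $B_R$, supported in $B_{2R}$, with $|\nabla\psi|\le2/R$. Then
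\[
I(R)\le\frac CR\big(I(2R)+1\big)\qquad(R\ge R_0).
\]
Starting from $I(R)\le CR^3$ and applying this four times, we get $I(R)\le C/R$. Since $I$ is non-decreasing, $I=0$. As $\vt>0$ a.e., we conclude that $V=0$.

\subsection{Limit passage in the equations}

We now have $\vr_\ep\to\vr$ a.e. Fatou's lemma applied to $\vt_\ep Z(\vr_\ep)\le\pi_\ep$ shows that $\vr<\bar\vr$ a.e. Thus all state variables converge a.e. In particular $\Ov\pi=\pi$ and $\pi_\ep\to\pi$ in $L^p_{\rm loc}$ for $p<3/2$. By \eqref{rhobd}, $\vr_\ep s_\ep\to\vr s$ in $L^2_{\rm loc}$. Moreover, $\vc J_\ep\to\vr\vu$ in $L^4_{\rm loc}$ and $\tS_\ep\rightharpoonup\tS$ in $L^{3/2}_{\rm loc}$.

The fields $\kappa_\ep^{1/2}\nabla\ell_\ep$ and $\tM_\ep^{1/2}\nabla\vec y_\ep$ are bounded in $L^2$. Their coefficients converge in $L^2_{\rm loc}$, so they converge weakly to $\kappa^{1/2}\nabla\ell$ and $\tM^{1/2}\nabla\vec y$. The fluxes $\vc Q_\ep$, $\vc F_{k,\ep}$ and $\vc j_\ep$ are linear combinations of these fields. The coefficients of the combinations converge a.e.\ and, as in \eqref{flux}, are bounded in $L^3_{\rm loc}$. Hence the fluxes converge weakly in $L^1_{\rm loc}$ to $\vc Q$, $\vc F_k$ and $\vc j$.

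By \eqref{small}, the artificial terms
\[
\ep a_\ep(1+|\vu_\ep|),\qquad \vc G_\ep(1+|\vu_\ep|^2+|a_\ep|),\qquad \ep(1+\vt_\ep)|\nabla\ell_\ep|^3
\]
tend to zero in $L^1_{\rm loc}$. Thus \eqref{Aspec}, \eqref{A2} and \eqref{Aen} yield \eqref{wmass}--\eqref{wen}. In the momentum equation we use that $\vr\vu\cdot\nabla\vu=\Div(\vr\vu\otimes\vu)$.

In \eqref{Aent} with $\psi\ge0$ we drop $\ep\Theta$. The quadratic terms of $\sigma$ are weakly lower semicontinuous; for the viscous term one first truncates the coefficients $\mu/\vt$ and $\nu/\vt$. Fatou's lemma handles $-\vec\omega\cdot\Pi\vec q$ and $L\vt_0/\vt$. This gives \eqref{went}, $\sigma\in L^1(\Omega)$ and $L/\vt\in L^1(\partial\Omega)$. Theorem \ref{t1} is proved.

\section{Behaviour at infinity}

We now prove Theorem \ref{t2}. Consider any weak solution, and put $\vU=\vu-\vu_\infty$ and $P=\pi-\pi_\infty$. Linear combinations of the equations give, in the sense of distributions in $\Omega$,
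\begin{equation}\label{gal}
\begin{gathered}
\Div(\vr_k\vu+\vc F_k)=\omega_k,\qquad
\Div\big((\vr e+\tfrac12\vr|\vU|^2)\vu+\pi\vU+\vc Q-\tS\vU\big)=0,\\
\Div(\vr\vU\otimes\vu+P\tI-\tS)=\vc0 .
\end{gathered}
\end{equation}
As in Galdi's proof of Babenko's theorem \cite[Chapter X]{Ga}, we regard the quadratic terms as linear terms with a small $L^2$ coefficient. Since the solution need not be regular, we apply this idea to its low frequencies only.

\subsection{Linearization at the free stream}

Let $\tau=1-1/\vt$. By \eqref{GD}, the gradient of $z$ as a function of $(\vec q,\tau)$ is $(\vec\vr,\vr e)$. Its Hessian is the positive definite form
\[
\frac{\partial\vec\vr}{\partial\vec w}(d\vec q+\vec e\,d\tau)\cdot(d\vec q+\vec e\,d\tau)+\vt^2\sum_kc_{vk}\vr_k\,d\tau^2,\qquad e_k=e_k^0+c_{vk}\vt .
\]
Let $\mathbb H$ be this Hessian in the free stream. The gradient of $\pi=z/(1-\tau)$ there is $N=(\vec\vr^{\,\infty},(\vr e+\pi)_\infty)\in\R^{n+1}$.

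The variables $(\vec q,\tau)$ are not controlled globally, so we replace them. Fix $T\in C_c^\infty(\R)$ with $T(\ell)=e^{-\ell}-1$ for $|\ell|\le1$, and define $X=(\vec r,\ell)\in\R^{n+1}$ by
\[
\Pi\vec r=\vec y+\Pi\big(\vec e^{\,0}T(\ell)-\vec c_p\ell\big),\qquad N\cdot X=P .
\]
Then $\Pi\vec r$ and $\ell$ lie in $L^6$ and have gradients in $L^2$. If $|X|$ is small, the state is close to the free stream by \eqref{rhobd}. In that range the state is a $C^2$ function of $X$, and by \eqref{wq}
\begin{gather*}
X=(\vec q,\tau)+O(|X|^2),\qquad \Pi\vec r=\Pi\vec q,\\
\nabla\vec y=\nabla\Pi(\vec r+\vec h^\infty\ell)+O(|\ell||\nabla\ell|).
\end{gather*}
The linear part of \eqref{gal} is therefore the constant coefficient operator
\[
\cL\begin{pmatrix}X\\ \vU\end{pmatrix}=
\begin{pmatrix}\mathbb H\,(\vu_\infty\cdot\nabla)X+N\Div\vU-\mathbb B\Delta X+(\mathbb A_\infty\Pi_\cR\vec r,0)\\[2pt]
\vr_\infty(\vu_\infty\cdot\nabla)\vU+\nabla(N\cdot X)-\Div\tS(1,\nabla\vU)\end{pmatrix}.
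\]
Here $\mathbb B$ is the symmetric matrix with $\mathbb BX\cdot X=\tM_\infty(\vec r+\vec h^\infty\ell)\cdot(\vec r+\vec h^\infty\ell)+\kappa_\infty\ell^2$. The first part of the next proof is a stationary form of the damping argument of Shizuta and Kawashima \cite{SK}.

\begin{lem}\label{symbol}
The symbol $\cL(\xi)$ is invertible for $0<|\xi|\le1$, and
\[
\big|\{\xi:\ 0<|\xi|\le1,\ |\cL(\xi)^{-1}|>\lambda\}\big|\le C\lambda^{-2}\qquad\text{for all }\lambda>0 .
\]
\end{lem}

\begin{proof}
Let $\cL(\xi)W=f$ for complex vectors $W=(X,\vU)$ and $f$. The first order part of the symbol is $iA(\xi)$, where the real symmetric matrix $A(\xi)$ is given by
\[
A(\xi)W=(\vu_\infty\cdot\xi)(\mathbb HX,\vr_\infty\vU)+\big(N\,\xi\cdot\vU,\ \xi\,N\cdot X\big).
\]
The real part of $f\cdot\Ov W$ thus gives $|\xi|^2(|\Pi\vec r|^2+|\ell|^2+|\vU|^2)\le C|f||W|$. The momentum rows give $|\xi||N\cdot X|\le|f|+C|\xi||\vU|$. Since $\Pi\vec r$, $\ell$ and $N\cdot X$ determine $X$, we get $|\xi|^2|W|^2\le C(|f||W|+|f|^2)$. Hence
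\begin{equation}\label{par}
|\xi|^2|W|\le C|f| ,
\end{equation}
and $\cL(\xi)$ is invertible.

Projecting the species rows onto $\cR$ gives $|\Pi_\cR\vec r|\le C(|f|+|\xi||W|)$. By \eqref{par}, $|\xi||\Pi_\cR\vec r|\le C|f|$. Let $\mathcal P$ be the orthogonal projection which removes the component $\Pi_\cR\vec r$. Applying $\mathcal P$ to the equation, we obtain
\[
|\mathcal PA(\xi)\mathcal PW|\le|f|+C|\xi|^2|W|+C|\xi||\Pi_\cR\vec r|\le C|f| .
\]
On the range of $\mathcal P$ we have $\mathcal PA(\xi)\mathcal P=(\vu_\infty\cdot\xi)A_0+A_1(\xi)$, where $A_0$ is constant and positive definite. The matrix $A_0^{-1/2}A_1(\xi)A_0^{-1/2}$ has the form $(X,\vU)\mapsto(N'\,\xi\cdot\vU,\ \xi\,N'\cdot X)$ with a constant vector $N'$. Its eigenvalues are $0$ and $\pm c_s|\xi|$, where $c_s=|N'|$ is the equilibrium speed of sound. Put
\[
d(\xi)=\min_{j=-1,0,1}\big|\vu_\infty\cdot\xi+jc_s|\xi|\big| .
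\]
Then $d(\xi)|\mathcal PW|\le C|f|$. As $d(\xi)\le C|\xi|$, we also have $d(\xi)|\Pi_\cR\vec r|\le C|f|$. Altogether,
\[
|\cL(\xi)^{-1}|\le\frac{C}{d(\xi)+|\xi|^2} .
\]
On the sphere $|\xi|=R$, the set $\{d(\xi)<\delta\}$ lies in three slabs of width $2\delta/|\vu_\infty|$. Its area is therefore at most $CR\delta$. Integrating over $R<\sqrt\delta$, we find $|\{d(\xi)+|\xi|^2<\delta\}|\le C\delta^2$.
\end{proof}

Note that the last computation does not depend on the position of $|\vu_\infty|$ relative to $c_s$.

\subsection{Summability of the perturbation}

Let $\chi$ be smooth, equal to $0$ near $\Ob$ and to $1$ outside $B_{R_0}$, and put $W=\chi(X,\vU)$ on $\R^3$. Fix a real Schwartz function $\phi$ with $\hat\phi\in C_c^\infty(B_1)$ and $\hat\phi=1$ near the origin. Write $W=W_0+W_1$ with $W_0=\phi*W$.

\medskip
\noindent{\bf Step 1. Low and high frequencies.}
We have $W\in L^6+L^{3/2}$. Moreover, $\nabla W=f+\Div f'$ with $f,f'\in L^2+L^{3/2}$. For the component $\chi P$ this follows from $\nabla P=\Div\tS-\vr\vu\cdot\nabla\vu$, and the other components have gradients in $L^2$. Young's inequality and Mikhlin's theorem give
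\[
W_0\in L^6\cap L^\infty,\qquad\nabla W_0\in L^2,\qquad W_1\in L^2+L^{3/2}.
\]
Fix $\delta>0$ so small that (H) and the expansions above apply for $|W|\le2\delta$. The set
\[
E=B_{R_0}\cup\{|W|>\delta\}\cup\{|W_0|>\delta\}
\]
has finite measure. Outside $E$ the function $W_1$ is bounded, hence square integrable. There we also have $|\Pi_\cR\vec r|^2\le C\sigma$ by (H). Therefore
\[
\Lambda=|\nabla W_0|+1_{\R^3\setminus E}\big(|W_1|+|\nabla\vU|+|\nabla\ell|+|\nabla\vec y|+|\Pi_\cR\vec r|\big)\in L^2(\R^3).
\]

\noindent{\bf Step 2. The nonlinear terms.}
Outside $\Ov{B_{R_0}}$, system \eqref{gal} reads $\cL W=\Div\cN+\cN_0$. Up to sign, $\cN$ is the flux minus its constant and linear parts. The term $\cN_0$ equals $\vec\omega+\mathbb A_\infty\Pi_\cR\vec r$ in the species rows and vanishes in the others. We extend both by zero to $B_{R_0}$. By the remark after Definition \ref{def}, they are integrable over $E$.

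Outside $E$, the convective and pressure part of $\cN$ equals $\cN^*(W)$ for some compactly supported $C^2$ function $\cN^*$ with $\cN^*(0)=0$ and $|\nabla\cN^*(W)|\le C|W|$. By (H), the diffusive part of $\cN$ and the term $\cN_0$ are bounded there by $C|W|\Lambda$. Since $|W|\le|W_0|+\Lambda$ outside $E$, we obtain in all of $\R^3$
\[
|\cN-\cN^*(W_0)|+|\cN_0|+|\Div\cN^*(W_0)|\le C\Lambda|W_0|+f\qquad\text{with some }f\in L^1 .
\]
Let $\partial_0$ denote the identity. We can then write
\begin{equation}\label{lin}
\cL W=\sum_{j=0}^3\partial_j(\Gamma_jW_0+f_j)+S_0\qquad\text{in }\R^3,
\end{equation}
with matrix fields $\Gamma_j\in L^2$, functions $f_j\in L^1$, and a distribution $S_0$ supported in $\Ov{B_{R_0}}$. As $W_0$ is bounded, we may move the restriction of $\Gamma_jW_0$ to any ball into $f_j$. So the norms $\|\Gamma_j\|_2$ can be made as small as we wish.

\medskip
\noindent{\bf Step 3. Proof of (i).}
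We use a theorem of H\"ormander \cite[Theorem 1.11]{Ho}. It states that a Fourier multiplier in weak $L^2$ maps $L^{r}$ boundedly into $L^p$ whenever $2<p<\infty$ and $1/r=1/p+1/2$. By Lemma \ref{symbol}, it applies to the operators $K_j$ with symbols $\hat\phi\,\cL(\xi)^{-1}$ for $j=0$ and $i\xi_j\hat\phi\,\cL(\xi)^{-1}$ for $j=1,2,3$. Hence $\mathcal KW'=\sum_jK_j(\Gamma_jW')$ satisfies
\[
\|\mathcal KW'\|_p\le C(p)\sum_j\|\Gamma_j\|_2\,\|W'\|_p,\qquad 2<p<\infty .
\]
The symbols of the $K_j$ lie in $L^r$ for all $1\le r<2$. The Fourier transforms of $f_j$ and $S_0$ are bounded on $B_1$. By the Hausdorff--Young inequality, $W^\sharp=\sum_jK_jf_j+K_0S_0$ belongs to $L^p$ for all $p>2$.

By \eqref{lin}, the function $W_0-\mathcal KW_0-W^\sharp\in L^6$ is annihilated by $\cL$, and its spectrum lies in $B_1$. Its Fourier transform is therefore supported at the origin. So it is a polynomial, and it vanishes. Thus $W_0=\mathcal KW_0+W^\sharp$.

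Given $p\in(2,6]$, choose the $\Gamma_j$ so small that $\mathcal K$ is a contraction in both $L^p$ and $L^6$. Then $W_0=\sum_{l\ge0}\mathcal K^lW^\sharp\in L^p$. Since $W_1\in L^2\cap L^\infty$ outside $E$, we get
\begin{equation}\label{Wp}
W\in L^p(\R^3\setminus E),\qquad 2<p\le6 .
\end{equation}
The functions in (i) are $O(|W|)$ outside $E$ and belong to $L^6(E\cap\Omega)$. This proves (i).

\subsection{The drag and the wake}

\noindent{\bf Proof of (ii).}
Consider the field
\[
\boldsymbol\Xi=\big(\vr e-\vr s-\vec g^{\,\infty}\cdot\vec\vr+\pi_\infty+\tfrac12\vr|\vU|^2\big)\vu+P\vU-\tS\vU+\vc Q-\vc j-\sum_kg_k^\infty\vc F_k .
\]
Up to the constant $\pi_\infty\vu_\infty$, it is the second flux in \eqref{gal} minus the entropy flux and minus $\sum_kg_k^\infty(\vr_k\vu+\vc F_k)$. Let $\psi_R=\psi(\cdot/R)$, where $\psi\in C_c^\infty(B_2)$ is radially non-increasing and equal to $1$ on $B_1$. For $R\ge R_0$, the weak formulation, \eqref{react} and the definitions of $\sigma^*$ and $\vc D$ give
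\[
\int_\Omega\boldsymbol\Xi\cdot\nabla\psi_R=\int\psi_R\,d\sigma^*+\int_{\partial\Omega}L(\vt-\vt_0)\Big(1-\frac1\vt\Big)-\vc D\cdot\vu_\infty .
\]
By the Gibbs relation $\vt\,d(\vr s)=d(\vr e)-\vec g\cdot d\vec\vr$ and the formula for $\vr s$, the bracket multiplying $\vu$ in $\boldsymbol\Xi$ vanishes to second order at the free stream. Outside $E$, the last three terms of $\boldsymbol\Xi$ equal $\tau\vc Q+\sum_kq_k\vc F_k$. Hence $|\boldsymbol\Xi|\le C(|W|^2+\Lambda^2)$ outside $E$, while $\boldsymbol\Xi\in L^1(E\cap\Omega)$. By \eqref{Wp} with $p=5/2$,
\[
\Big|\int_\Omega\boldsymbol\Xi\cdot\nabla\psi_R\Big|\le CR^{-1}(1+R^{3/5})\to0 .
\]
Monotone convergence gives \eqref{osw}. If we extend $\vu$ by zero to $\Ob$, then $\vU\in L^6(\R^3)$ and $\nabla\vU\in L^2(\R^3)$. Therefore $\int_\Omega\sigma\ge\frac12\underline\mu\|\mathbb D\vu\|_2^2\ge\underline\mu\|\nabla\vu\|_2^2$. This is positive because $\vu_\infty\neq\vc0$.

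\medskip
\noindent{\bf Proof of (iii).}
Let $\mathbb T=\vr\vU\otimes\vu+P\tI-\tS$. Then $\Div(\chi\mathbb T)=\mathbb T\nabla\chi$ is integrable, has compact support, and has integral $-\vc D$. By \eqref{Wp},
\[
\chi\mathbb T=\vr_\infty\chi\vU\otimes\vu_\infty+\chi P\tI-\tS(1,\nabla(\chi\vU))+\mathbb T',\qquad\mathbb T'\in L^1+L^{5/4}.
\]
Suppose that $\vU\in L^2(\Omega)$. Take the Fourier transform and apply the projection $\Pi_\xi$ onto $\xi^\perp$, which removes the pressure. For $0<|\xi|<1$ we get
\[
\Pi_\xi\widehat{\chi\vU}=\frac{\Pi_\xi\big(-\vc D+|\xi|f(\xi)\big)}{i\vr_\infty\vu_\infty\cdot\xi+\mu_\infty|\xi|^2},\qquad f\in L^5(B_1).
\]
Choose the first axis along $\vu_\infty$. The function $|\xi|/(|\xi_1|+|\xi|^2)$ lies in $L^r(B_1)$ for $1<r<4$, since the integral of its $r$-th power is at most $C\int_0^1R^{3-r}\,dR$. Taking $r=10/3$, we see that the term with $f$ is in $L^2(B_1)$. Hence $|\Pi_\xi\vc D|/(|\xi_1|+|\xi|^2)\in L^2(B_1)$.

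Write $\xi=(\xi_1,\xi')$ and $R=|\xi'|$. For small $R$ and $|\xi_1|<R^2$, the mean of $|\Pi_\xi\vc D|^2$ over the circle $|\xi'|=R$ is at least $|\vc D|^2/4$. The square of the last function therefore has integral at least $c|\vc D|^2\int_0^cR^{-1}\,dR$. This forces $\vc D=\vc0$ and completes the proof of Theorem \ref{t2}.

\end{document}
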